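\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dnu}{\,\mathrm{d}\nu(\lambda)}
\numberwithin{equation}{section}

\begin{document}

\title[Entire approximations via Rolle's theorem]{Entire approximations to truncated functions via Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Carneiro and Littmann on the best $L^1(\R)$-approximation, minorant and majorant of exponential type for truncated superpositions of shifted exponentials, such as the truncated logarithm. The three problems are solved together. In each of them the error for a single exponential is a limit of divided differences, and all the required inequalities follow from Rolle's theorem.
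\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the entire functions of given exponential type that are closest in $L^1(\R)$ to a function $T$, either with no constraint or among those that lie below or above $T$ on the real line. Here an entire function $F$ has exponential type $\tau$ if $|F(z)|\ll_\eta e^{(\tau+\eta)|z|}$ for each $\eta>0$.

\smallskip

The model case is Beurling's majorant of $\sgn(x)$, described in Vaaler's survey \cite{V}. Graham and Vaaler \cite{GV} solved the one-sided problems for the truncated exponential, and introduced the method of integrating over its parameter. The two-sided error for this function was computed by Haagerup and Zsid\'o \cite{HZ}. Carneiro and Littmann \cite{CL} subtracted a step function from the exponential before integrating, and so reached the truncated logarithm and shifted powers. Recent applications of the two-sided approximation can be found in \cite{CH}.

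\smallskip

The proof in \cite{CL} starts from the known extremal functions for the exponential and the step function, represents the errors as Laplace integrals, and determines the sign of the integrand by a separate calculation in each of the three problems. General measures are then reached through integrals along vertical lines, with estimates taken from \cite{CV2, CV3}. Another approach, begun by Holt and Vaaler \cite{HV}, obtains the sign of such integrands from the theory of Laguerre--P\'olya functions. Carneiro and Gon\c{c}alves \cite{CG} and Littmann and Spanier \cite[Section 4]{LS} use it to approximate certain nonnegative truncated functions in weighted norms.

\smallskip

Our purpose is to prove Theorems 1--4 of \cite{CL} without Laplace representations of the error, kernel inequalities, integrals along vertical lines, or any previously solved extremal problem. We cut off Euler's product for the sine and regard the point $x$ as one more interpolation node. The error at $x$ then becomes a divided difference of a completely monotone function, and Rolle's theorem gives its sign. Differentiation in the parameter of the exponential merely deletes a node, so the same statement gives the monotonicity that allows a step function to be subtracted. One elementary bound on partial sums then justifies the integration.

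\smallskip

The tools are classical. The use of Rolle's theorem is the one behind Hermite's remainder formula and the Chebyshev--Markov--Stieltjes inequalities; see \cite[Section 2.1]{CK} for a modern application. Lemma \ref{sign} is a polynomial case of the positivity of P\'olya frequency functions \cite[Chapter IV]{HW}, and the device of deleting a zero to get monotonicity is applied to the kernels in \cite{CG, LS}. Our contribution is to apply these ideas to the error itself. The final optimality argument is the usual one, as in \cite{CL, V}.

\section{Results}

\subsection{The base case}
The three problems differ only in the following data.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|c|c|c|c}
 & k & a & \sigma(x) & \E(t)\\ \hline
\text{two-sided} & 1 & 1 & \sgn(\sin\pi x) & \E_K(t)=\dfrac{1-e^{-t}}{t(1+e^{-t})}\\
\text{minorant} & 2 & 1 & 1 & \E_L(t)=\dfrac1t-\dfrac1{e^t-1}\\
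\text{majorant} & 2 & 0 & -1 & \E_M(t)=\dfrac1{1-e^{-t}}-\dfrac1t
\end{array}
\]
The exponential type will be $k\pi$, the exponential will be interpolated at the integers $n\ge a$, and the error will have sign $\sigma$ and norm $\E$. In each case $\E(t)=\frac12+O(t)$ as $t\to0$, and we set $\E(0)=\frac12$.

\smallskip

Put $S(z)=\pi^{-1}\sin\pi z$. For a function $u(w)$ analytic at an integer $n$, write
\[
\ell_n[u]=\Res_{w=n}\frac{u(w)}{S(w)^k}=
\begin{cases}(-1)^n u(n)&\text{if } k=1,\\ u'(n)&\text{if } k=2.\end{cases}
\]
Let $E_t(x)$ equal $e^{-tx}$ for $x>0$ and $0$ for $x<0$. For $t>0$ define
\begin{equation}\label{defA}
A_t(z)=S(z)^k\sum_{n=a}^\infty \ell_n\left[e^{-tw}\left(\frac1{z-w}-\frac1z\right)\right]
\end{equation}
and
\[
D_t(x)=\sigma(x)\big\{E_t(x)-A_t(x)\big\}.
\]

\begin{theorem}[Monotonicity of the error]\label{base}
In each of the three cases, and for each $x\in\R\setminus\Z$, the function $t\mapsto e^{at}D_t(x)$ is nonnegative and nondecreasing on $(0,\infty)$. Moreover, $\int_{-\infty}^\infty D_t(x)\dx=\E(t)$.
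\end{theorem}

\subsection{General measures}
Fix $\delta>0$, $\kappa\in\R$ and a nonnegative Borel measure $\nu$ on $(0,\infty)$ with
\begin{equation}\label{nu1}
\int_0^\infty\frac{\lambda}{1+\lambda^2}\dnu<\infty.
\end{equation}
For $x\ge0$ let
\[
f(x)=\kappa+\int_0^\infty\big(e^{-\lambda x}-e^{-\lambda}\big)\dnu .
\]
This function is nonincreasing, and for $x>0$ it is finite and may be differentiated under the integral sign. The value $f(0)=f(0^+)$ is finite exactly when
\begin{equation}\label{nu2}
\int_0^\infty\frac{\lambda}{1+\lambda}\dnu<\infty.
\end{equation}
The function to be approximated is
\[
T(x)=\begin{cases} f(x)&\text{if } x>0,\\ \frac12 f(0)&\text{if } x=0,\\ 0&\text{if } x<0.\end{cases}
\]
We write $f_\delta(x)=f(x/\delta)$ and $T_\delta(x)=T(x/\delta)$. For a function $\varphi(t)$ on $[0,\infty)$ we set
\begin{equation}\label{defLambda}
\Lambda[\varphi]=\kappa\,\varphi(0)+\int_0^\infty\big\{\varphi(\lambda/\delta)-e^{-\lambda}\varphi(0)\big\}\dnu ,
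\end{equation}
so that $\Lambda[e^{-tx}]=f_\delta(x)$. Throughout, $\Lambda$ acts on the variable $t$ and $\ell_n$ on the variable $w$. Finally, let $\gamma_1(t)=1/(e^t+1)$ and $\gamma_2(t)=t/(e^t-1)$, with $\gamma_2(0)=1$, and define
\begin{align}\label{defKLM}
\begin{split}
\KK(z)&=S(z)\left\{\sum_{n=1}^\infty(-1)^n\frac{f_\delta(n)}{z-n}+\frac{\Lambda[\gamma_1]}{z}\right\},\\
\LL(z)&=S(z)^2\left\{\sum_{n=1}^\infty\left(\frac{f_\delta(n)}{(z-n)^2}+\frac{f_\delta'(n)}{z-n}\right)+\frac{\Lambda[\gamma_2]}{z}\right\},\\
\MM(z)&=\LL(z)+f(0)\,\frac{S(z)^2}{z^2},
\end{split}
\end{align}
the last one under \eqref{nu2}. We will see that the partial sums converge locally uniformly to entire functions of exponential type $\pi$, $2\pi$ and $2\pi$, respectively.

\begin{theorem}[Two-sided approximation]\label{two}
Suppose that $f(1/\delta)\ge0$. Then $\sin\pi\delta x\,\{T(x)-\KK(\delta x)\}\ge0$ for all real $x$, the product being read as $0$ at $x=0$. Every entire function $K$ of exponential type $\pi\delta$ satisfies
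\[
\int_{-\infty}^\infty\big|T(x)-K(x)\big|\dx\ge\delta^{-1}\Lambda[\E_K],
\]
and equality holds precisely for $K(z)=\KK(\delta z)$.
\end{theorem}

\begin{theorem}[One-sided approximations]\label{one}
\leavevmode

\noindent{\rm (i) (Minorant)} Suppose that $f(1/\delta)\ge0$. Then $\LL(\delta x)\le T(x)$ for all real $x$. Every entire function $L$ of exponential type $2\pi\delta$ with $L\le T$ on $\R$ satisfies
\[
\int_{-\infty}^\infty\big\{T(x)-L(x)\big\}\dx\ge\delta^{-1}\Lambda[\E_L],
\]
and equality holds precisely for $L(z)=\LL(\delta z)$.

\smallskip

\noindent{\rm (ii) (Majorant)} Suppose that $0\le f(0)<\infty$. Then $\MM(\delta x)\ge T(x)$ for all real $x$. Every entire function $M$ of exponential type $2\pi\delta$ with $M\ge T$ on $\R$ satisfies
\[
\int_{-\infty}^\infty\big\{M(x)-T(x)\big\}\dx\ge\delta^{-1}\Lambda[\E_M],
\]
and equality holds precisely for $M(z)=\MM(\delta z)$.
\end{theorem}

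\noindent{\it Remark.} For the odd function $T(x)-T(-x)$, the three extremal functions are $\KK(\delta z)-\KK(-\delta z)$, $\LL(\delta z)-\MM(-\delta z)$ and $\MM(\delta z)-\LL(-\delta z)$. The first requires $f(1/\delta)\ge0$, and the other two require \eqref{nu2} as well. Indeed, they inherit the sign, integrability and interpolation properties, which are all that Section \ref{opt} uses.

\subsection{Examples}
Take $\kappa=0$. Then $f(1)=0$, so $f(0)\ge0$, and $f(1/\delta)\ge0$ for all $\delta\ge1$. This gives Theorems 3 and 4 of \cite{CL}, with the same extremal functions and constants. The choice $\mathrm{d}\nu=\lambda^{-1}\mathrm{d}\lambda$ yields $f(x)=-\log x$.

Next take for $\nu$ the unit mass at a point $\lambda$, and $\kappa=e^{-\lambda}-c$. Then $f(x)=e^{-\lambda x}-c$ and $\Lambda[\E]=\E(\lambda/\delta)-c/2$, and the hypotheses become $c\le e^{-\lambda/\delta}$ and, for the majorant, $c\le1$. This gives Theorems 1 and 2 of \cite{CL}.

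\section{Proof of Theorem \ref{base}}

\subsection{Preliminaries}
The following lemma is the source of all the sign information.

\begin{lemma}\label{sign}
Let $P$ be a real polynomial with only real zeros, and let $b\in\R$ satisfy $P(b)>0$. For $t>0$ put
\[
g_P(t)=-\sum_{p>b}\,\Res_{w=p}\frac{e^{-tw}}{P(w)}.
\]
Then $g_P(t)\ge0$. If $a>b$ is a zero of $P$, then $e^{at}g_P(t)$ is nondecreasing.
\end{lemma}

\begin{proof}
Write $P(w)=C\prod_{i=1}^m(p_i-w)\prod_j(w-q_j)$ with $q_j<b<p_i$, so that $C>0$. We may assume that $m\ge1$. The function
\[
h(w)=C^{-1}e^{-tw}\prod_j\frac1{w-q_j}
\]
satisfies $(-1)^rh^{(r)}\ge0$ on $(b,\infty)$ for all $r\ge0$, by Leibniz's rule, since each factor does. Let $\Pi(w)=cw^{m-1}+\cdots$ be the polynomial of degree less than $m$ that interpolates $h$ at $p_1,\dots,p_m$, counted with multiplicity. Then
\[
(-1)^{m-1}g_P(t)=\sum_{p>b}\Res_{w=p}\frac{h(w)}{\prod_i(w-p_i)}
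=\sum_{p>b}\Res_{w=p}\frac{\Pi(w)}{\prod_i(w-p_i)}=c .
\]
As $h-\Pi$ has $m$ zeros in $(b,\infty)$, Rolle's theorem gives a point $\xi>b$ with $h^{(m-1)}(\xi)=(m-1)!\,c$. Hence $g_P(t)\ge0$.

The polynomial $Q(w)=P(w)/(a-w)$ also has only real zeros and is positive at $b$. Therefore $\frac{\mathrm d}{\mathrm dt}\{e^{at}g_P(t)\}=e^{at}g_Q(t)\ge0$.
\end{proof}

We record some standard facts, writing $y=\Im z$. Let $G$ be an entire function of exponential type $k\pi$ that is integrable on $\R$. By the Paley--Wiener theorem, $\widehat G(\xi)=\int G(x)e^{-2\pi i\xi x}\dx$ vanishes for $|\xi|\ge k/2$, and so $|G(z)|\ll e^{k\pi|y|}$. Also, $G'$ is integrable \cite{PP}. The boundedly convergent Fourier series of $\sgn(\sin\pi x)$, and Poisson summation, then give
\begin{equation}\label{quad}
\int_{-\infty}^\infty G(x)\sgn(\sin\pi x)\dx=0\quad(k=1),\qquad
\int_{-\infty}^\infty G(x)\dx=\sum_{n\in\Z}G(n)\quad(k=2).
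\end{equation}
Finally, for $n\in\Z$, both $|S(z)|$ and $|S(z)/(z-n)|$ are at most $e^{\pi|y|}$, whence
\begin{equation}\label{sinc}
\left|\frac{S(z)}{z-n}\right|\le\frac{2e^{\pi|y|}}{1+|z-n|}.
\end{equation}

\subsection{Inequalities}
Fix $x\in\R\setminus\Z$. Let $\epsilon=1$ if $a=1$ and $\epsilon=-1$ if $a=0$, so that $\sigma(x)=\epsilon\sgn(S(x)^k)$. For $N\ge1$ we apply Lemma \ref{sign} to
\[
P_N(w)=\epsilon\Big(1-\frac wx\Big)\,w^{k-1}\prod_{n=1}^N\Big(1-\frac{w^2}{n^2}\Big)^k,
\qquad b=\frac\epsilon2\min\{1,|x|\}.
\]
We have $P_N(b)>0$. The zeros to the right of $b$ are the integers $a,\dots,N$, together with $x$ if $x>0$. With $r_N(w)=\prod_{n>N}(1-w^2/n^2)$, Euler's product gives
\[
\frac1{P_N(w)}=\epsilon x^2\left(\frac1{x-w}-\frac1x\right)\frac{r_N(w)^k}{S(w)^k},
\]
and therefore
\[
g_{P_N}(t)=\epsilon x^2\left\{\frac{E_t(x)\,r_N(x)^k}{S(x)^k}
-\sum_{n=a}^N\ell_n\left[e^{-tw}\left(\frac1{x-w}-\frac1x\right)r_N(w)^k\right]\right\}.
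\]
Now $r_N\to1$ locally uniformly in $\C$. On $[0,N]$ every factor of $r_N$ lies in $[0,1]$, so there $0\le r_N\le1$ and $|r_N'|\le\sum_{n>N}2N/n^2\le2$. Thus the $n$th term of the sum is $O_{x,t}(e^{-tn})$ uniformly in $N$, and by dominated convergence
\[
\lim_{N\to\infty}g_{P_N}(t)=\epsilon x^2\,\frac{E_t(x)-A_t(x)}{S(x)^k}=\frac{x^2}{|S(x)|^k}\,D_t(x).
\]
Each function $e^{at}g_{P_N}(t)$ is nonnegative and nondecreasing, and hence so is $e^{at}D_t(x)$.

\subsection{Integral evaluation}
For $k=1$ and $k=2$, the $n$th term of $A_t(z)$ is, respectively,
\[
(-1)^n\,n\,e^{-tn}\frac{S(z)}{z(z-n)}\qquad\text{and}\qquad
e^{-tn}\left\{\frac{S(z)^2}{(z-n)^2}-tn\,\frac{S(z)^2}{z(z-n)}\right\}.
\]
When $n\ge1$, one of $|z|$ and $|z-n|$ is at least $\frac12$. So \eqref{sinc} and the inequality $1+|z|\le(1+n)(1+|z-n|)$ show that these terms are
\[
\ll_t(1+n)^2e^{-tn}\,(1+|z|)^{-2}e^{k\pi|y|}.
\]
Hence $A_t$ is entire, of exponential type $k\pi$, and integrable on $\R$, and \eqref{quad} applies to it. If $k=1$ we get
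\[
\int_{-\infty}^\infty D_t(x)\dx=\int_0^\infty e^{-tx}\sgn(\sin\pi x)\dx=\E_K(t).
\]
If $k=2$, then $A_t(n)=e^{-tn}$ for $n\ge a$ and $A_t(n)=0$ for $n<a$, so the integral is $\sigma\{t^{-1}-\sum_{n\ge a}e^{-tn}\}=\E(t)$. Theorem \ref{base} is proved. \qed

\section{Growth estimates}

To integrate in $t$ we need bounds that are uniform up to $t=0$. For $t\ge0$ let
\[
H_N(t,z)=S(z)^k\sum_{n=1}^N\ell_n\left[\frac{e^{-tw}}{z-w}\right],
\qquad \Omega(z)=(1+|z|)^2e^{k\pi|y|}.
\]

\begin{lemma}\label{growth}
The limit $H_\infty(t,z)=\lim_{N\to\infty}H_N(t,z)$ exists for all $t\ge0$ and $z\in\C$. For $1\le N\le\infty$ we have, with absolute implied constants,
\[
|H_N(t,z)|\ll e^{-t/2}\,\Omega(z)\qquad\text{and}\qquad |H_N(t,z)-H_N(0,z)|\ll t\,\Omega(z).
\]
\end{lemma}

\begin{proof}
For $k=1$ and $k=2$, respectively,
\begin{align*}
H_N(t,z)&=-S(z)\sum_{n=1}^N\frac{(-1)^ne^{-tn}}{n}+z\sum_{n=1}^N\frac{(-1)^ne^{-tn}}{n}\,\frac{S(z)}{z-n},\\
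H_N(t,z)&=\sum_{n=1}^Ne^{-tn}\frac{S(z)^2}{(z-n)^2}-S(z)\sum_{n=1}^Nte^{-tn}\frac{S(z)}{z-n}.
\end{align*}
The first of these four sums alternates, so it converges and is at most $e^{-t}$ in modulus. For the others we use $\sum_n|S(z)/(z-n)|^2\ll e^{2\pi|y|}$, which follows from \eqref{sinc}, with the Cauchy--Schwarz inequality in the second sum and $\sum_{n\ge1}te^{-tn}\le e^{-t/2}$ in the fourth. These three sums converge absolutely, and
\[
|H_N(t,z)|\ll e^{-t/2}(1+|z|)\,e^{k\pi|y|}.
\]
Since $-w/(z-w)=1-z/(z-w)$, for finite $N$ we have
\[
\frac{\partial H_N}{\partial t}(t,z)=S(z)^k\sum_{n=1}^N\ell_n\big[e^{-tw}\big]-zH_N(t,z).
\]
The sum here is $\sum(-1)^ne^{-tn}$ or $-\sum te^{-tn}$, and has modulus at most $1$. Hence $|\partial H_N/\partial t|\ll\Omega(z)$, which gives the second bound. Both bounds pass to the limit.
\end{proof}

\section{Proofs of Theorems \ref{two} and \ref{one}}

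\subsection{Preliminaries}
Let $\fA$ denote $\KK$, $\LL$ or $\MM$, according to the case. The hypothesis is always $0\le f_\delta(a)<\infty$. After a dilation, our task is to show that $\fA$ is the unique extremal function of type $k\pi$ for $T_\delta$, with error $\Lambda[\E]$.

\smallskip

For $t>0$ we have $-\sum_{n\ge1}\ell_n[e^{-tw}]=\gamma_k(t)$, so \eqref{defA} reads
\begin{equation}\label{split}
A_t(z)=H_\infty(t,z)+S(z)^k\left\{\frac{\gamma_k(t)}{z}+\frac{1-a}{z^2}\right\}.
\end{equation}
We use this formula to define $A_0$, and hence $D_0$. By Lemma \ref{growth}, $D_t(x)\to D_0(x)$ as $t\to0$, for $x\notin\Z$. Since $0\le D_t\le e^aD_1$ for $0<t\le1$, dominated convergence shows that \emph{all of Theorem \ref{base} remains true for $t\in[0,\infty)$}.

\smallskip

If a function satisfies $|\varphi(t)|\le Ce^{-t/2}$ and $|\varphi(t)-\varphi(0)|\le Ct$, then the integrand in \eqref{defLambda} is $\ll_\delta C\lambda/(1+\lambda^2)$. This applies to $\gamma_k$ and, with $C\ll\Omega(z)$, to each $H_N(\cdot,z)$. By \eqref{nu1} and dominated convergence, the entire functions
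\[
\Lambda[H_N(t,z)]=S(z)^k\sum_{n=1}^N\ell_n\left[\frac{f_\delta(w)}{z-w}\right]
\]
are $O(\Omega(z))$ uniformly in $N$, and tend to $\Lambda[H_\infty(t,z)]$. The convergence is locally uniform by Vitali's theorem. These functions are the partial sums in \eqref{defKLM}. Thus $\fA$ is entire of exponential type $k\pi$, and \eqref{split}, with $\Lambda[1]=f(0)$ when $a=0$, gives
\begin{equation}\label{super}
\fA(z)=\Lambda[A_t(z)].
\end{equation}
From \eqref{defKLM} we also read off
\begin{equation}\label{interp}
\fA(n)=T_\delta(n)\quad(n\in\Z\setminus\{0\}),\qquad \LL(0)=0=T_\delta(0^-),\qquad \MM(0)=f(0)=T_\delta(0^+).
\end{equation}

\subsection{Inequalities}
Let $x\in\R\setminus\Z$. Since $T_\delta(x)=\Lambda[E_t(x)]$, identity \eqref{super} shows that $\sigma(x)\{T_\delta(x)-\fA(x)\}=\Lambda[D_t(x)]$. Adding and subtracting $e^{-a\lambda/\delta}D_0(x)$ under the integral sign, we obtain
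\begin{equation}\label{key}
\sigma(x)\big\{T_\delta(x)-\fA(x)\big\}
=f_\delta(a)D_0(x)+\int_0^\infty\big\{D_{\lambda/\delta}(x)-e^{-a\lambda/\delta}D_0(x)\big\}\dnu .
\end{equation}
The first term and the integrand are nonnegative by Theorem \ref{base}. This proves the pointwise inequalities off the integers. At the integers they follow from \eqref{interp} and $f(0)\ge f_\delta(a)\ge0$.

\subsection{Integral evaluation}
Tonelli's theorem, applied to \eqref{key}, gives
\[
\int_{-\infty}^\infty\big|T_\delta(x)-\fA(x)\big|\dx
=f_\delta(a)\E(0)+\int_0^\infty\big\{\E(\lambda/\delta)-e^{-a\lambda/\delta}\E(0)\big\}\dnu=\Lambda[\E].
\]
The last integrand is $O(\lambda)$ at $0$ and $O(\lambda^{-a})$ at $\infty$. The value is therefore finite, by \eqref{nu1} if $a=1$ and by \eqref{nu2} if $a=0$.

\subsection{Optimality and uniqueness}\label{opt}
Let $F$ be an entire function of exponential type $k\pi$, with $\sigma(T_\delta-F)\ge0$ on $\R$ if $k=2$. We may suppose that $T_\delta-F$ is integrable. Then so is $G=\fA-F$, and
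\[
\int_{-\infty}^\infty|T_\delta-F|\dx\ \ge\ \Re\int_{-\infty}^\infty\sigma\,(T_\delta-F)\dx
\ =\ \Lambda[\E]+\Re\int_{-\infty}^\infty\sigma\,G\dx .
\]
If $k=1$, the last integral vanishes by \eqref{quad}. If $k=2$, it equals $\sum_n\sigma G(n)$, and every term is nonnegative by \eqref{interp} and the continuity of $F$. So the error of $F$ is at least $\Lambda[\E]$.

\smallskip

Suppose that it equals $\Lambda[\E]$. If $k=1$, then $\sigma(T_\delta-F)\ge0$ almost everywhere. At an integer $n\ne0$ the function $\sigma$ changes sign while $T_\delta-F$ is continuous, so $F(n)=T_\delta(n)$, that is, $G(n)=0$. If $k=2$, then $G(n)=0$ for all $n\in\Z$. At each $n\ne0$ the nonnegative functions $\sigma(T_\delta-F)$ and $\sigma(T_\delta-\fA)$ are differentiable and vanish, so $G'(n)=0$ as well.

In both cases $zG(z)/S(z)^k$ is entire. On the boundaries of the squares with vertices $(N+\frac12)(\pm1\pm i)$ we have $|S(z)|\gg e^{\pi|y|}$, so this function is $O(|z|)$ there. By Cauchy's estimates it is a polynomial $\alpha z+\beta$. But $G(x)=(\alpha+\beta/x)S(x)^k$ is integrable only if $\alpha=\beta=0$. Hence $F=\fA$, and Theorems \ref{two} and \ref{one} are proved. \qed

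\begin{thebibliography}{99}

\bibitem{CG}
E.~Carneiro and F.~Gon\c{c}alves,
Extremal problems in de Branges spaces: the case of truncated and odd functions,
Math. Z. 280 (2015), 17--45; arXiv:1412.1050.

\bibitem{CL}
E.~Carneiro and F.~Littmann,
Entire approximations for a class of truncated and odd functions,
J. Fourier Anal. Appl. 19 (2013), 967--996; arXiv:1309.1527.

\bibitem{CV2}
E.~Carneiro and J.~D.~Vaaler,
Some extremal functions in Fourier analysis, II,
Trans. Amer. Math. Soc. 362 (2010), 5803--5843.

\bibitem{CV3}
E.~Carneiro and J.~D.~Vaaler,
Some extremal functions in Fourier analysis, III,
Constr. Approx. 31 (2010), 259--288.

\bibitem{CH}
A.~Chirre and H.~A.~Helfgott,
Optimal bounds for sums of bounded arithmetic functions,
arXiv:2511.14736.

\bibitem{CK}
H.~Cohn and A.~Kumar,
Universally optimal distribution of points on spheres,
J. Amer. Math. Soc. 20 (2007), 99--148.

\bibitem{GV}
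S.~W.~Graham and J.~D.~Vaaler,
A class of extremal functions for the Fourier transform,
Trans. Amer. Math. Soc. 265 (1981), 283--302.

\bibitem{HZ}
U.~Haagerup and L.~Zsid\'o,
Resolvent estimate for Hermitian operators and a related minimal extrapolation problem,
Acta Sci. Math. (Szeged) 59 (1994), 503--524.

\bibitem{HW}
I.~I.~Hirschman and D.~V.~Widder,
The convolution transform,
Princeton Univ. Press, 1955.

\bibitem{HV}
J.~Holt and J.~D.~Vaaler,
The Beurling--Selberg extremal functions for a ball in Euclidean space,
Duke Math. J. 83 (1996), 203--247.

\bibitem{LS}
F.~Littmann and M.~Spanier,
Extremal signatures,
Constr. Approx. 47 (2018), 339--356; arXiv:1609.03987.

\bibitem{PP}
M.~Plancherel and G.~P\'olya,
Fonctions enti\`eres et int\'egrales de Fourier multiples (seconde partie),
Comment. Math. Helv. 10 (1938), 110--163.

\bibitem{V}
J.~D.~Vaaler,
Some extremal functions in Fourier analysis,
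Bull. Amer. Math. Soc. 12 (1985), 183--216.

\end{thebibliography}
\end{document}
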